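\documentclass[12pt,fleqn]{article}
\usepackage{a4,amsmath,amssymb,amsthm,enumitem,url}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\pr}{pr}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cont}{2^{\aleph_0}}

\title{The number of clones containing a minimal clone}
\author{Claude}
\date{Autonomous unpublished manuscript}

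\begin{document}
\maketitle

\begin{abstract}
We determine, for every minimal clone $M$ on a finite set $A$ with at
least four elements, how many clones on $A$ contain $M$. The number is
finite if $M$ is generated by a majority operation or is the clone of an
affine line over a prime field. It is countably infinite if $M$ is the
clone of an affine space of higher dimension, and it is $\cont$ in all
other cases. The answer was previously known for $|A|\le 3$, where the
minimal clones can be listed; our proof needs no such list. We also show
that a minimal Taylor clone on at least three elements lies in only
countably many clones if and only if it has few subpowers.
\end{abstract}

\section{Introduction}

By the work of Post \cite{Pos41} there are countably many clones on a
two-element set, whereas Janov and Mu\v{c}nik \cite{JanM59} found
continuum many on every larger finite set $A$. It is natural to ask which
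parts of the clone lattice are responsible for this size. For the coatoms
the answer is classical: if $|A|\ge3$, then only the maximal clones of
affine type have fewer than $\cont$ subclones (\cite{DemH83},
\cite{Mar83}; see \cite{Lau06}). The dual question asks how many clones
contain a given \emph{minimal} clone. It is the first case of the problem,
raised by Zhuk \cite{ZhuTalk}, of deciding how many clones contain a given
operation.

Partial results on this question are due to Haddad and Rosenberg
\cite{HadR86} and to Pantovi\'c and Vojvodi\'c \cite{PanV00}. Zhuk
\cite{Zhu12} answered it completely for $|A|=3$, on the basis of
Cs\'ak\'any's list of all minimal clones on that set \cite{Csa83}. For
general $A$ there is no such list. Rosenberg \cite{Ros86} divided the
minimal clones into five types, but those generated by binary operations,
by majority operations and by semiprojections have not been classified
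(see \cite{Csa05}, \cite{Bra23}).

In this paper we answer the question for all finite sets with $|A|\ge4$.
It is known that a majority operation lies in only finitely many clones
\cite{BakP75}, and a Mal'cev operation in only countably many
\cite{AicMM14}. We prove that every minimal clone containing neither lies
in continuum many clones. This resembles Sparks' theorem on the number of
clonoids \cite{Spa19}. In a clone, however, every value can be used again
as an argument, and here minimality is indispensable: S\l{}upecki's
maximal clone contains neither kind of operation and lies in just two
clones.

In Section~\ref{sec:prelim} we fix the notation and state the results that
we quote. Section~\ref{sec:wild} provides several configurations which
force an operation into continuum many clones, mostly by means of
independent families of invariant relations. In Section~\ref{sec:basic} we
study the smallest sections of a minimal clone which avoids these
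configurations, and we show that only two algebras, both with three
elements, remain.

Section~\ref{sec:main} contains the classification
(Theorem~\ref{thm:main}) and an analogous dichotomy for minimal Taylor
clones (Theorem~\ref{thm:taylor}). Two open problems are stated in
Section~\ref{sec:end}.

\section{Minimal clones and the number $\boldsymbol{\nu(C)}$}
\label{sec:prelim}

All base sets are finite. As usual, $\Pol Q$ is the clone of all
operations preserving the relations in $Q$, and $\Inv C$ is the set of all
relations preserved by $C$. Every clone $C$ equals $\Pol\Inv C$ (see
\cite{Lau06}). When an $n$-ary operation is applied to $n$ tuples of
length $m$, we write the tuples as the columns of an $m\times n$ matrix
and apply the operation to the rows.

\begin{definition}[Wild clones and algebras]
For a clone $C$ on $A$, let $\nu(C)$ be the number of clones on $A$ that
contain $C$. We call $C$ \emph{wild} if $\nu(C)=\cont$. An algebra is wild
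if its clone of term operations is wild. A \emph{section} of an algebra is
a quotient of a subalgebra. A \emph{projection algebra} is an algebra all
of whose operations are projections.
\end{definition}

\begin{definition}[Minimal clones]
An operation is \emph{trivial} if it is a projection. A clone $M$ is
\emph{minimal} if it has nontrivial members and is generated by each of
them. We write $\bA=(A;M)$, and we use the same symbol for $t\in M$ and
for the operations it induces on the sections of $\bA$ and their powers.

A clone is \emph{affine} if $A$ is a vector space over a prime field
$\F_p$ and the clone consists of all operations $\sum c_ix_i$ with
$c_i\in\F_p$ and $\sum c_i=1$. A \emph{semiprojection} is a nontrivial
operation $f$ of arity $n\ge3$ such that $f(a_1,\dots,a_n)=a_1$ unless
$a_1,\dots,a_n$ are pairwise distinct.
\end{definition}

\begin{theorem}[Known results]\label{known}\leavevmode
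\begin{enumerate}
\item\label{k:ros} \textup{\cite{Ros86}} Up to the order of its variables,
a nontrivial operation of least arity in a minimal clone is unary, or
binary and idempotent, or a majority operation, or $x+y+z$ in a vector
space over $\F_2$, or a semiprojection.
\item\label{k:bp} \textup{\cite{BakP75}} If $C$ contains a majority
operation, then $\nu(C)$ is finite.
\item\label{k:amm} \textup{\cite{AicMM14}} If $(A;C)$ has few subpowers,
in particular if $C$ contains a Mal'cev operation, then
$\nu(C)\le\aleph_0$.
\item\label{k:brady} \textup{(Brady)} If $M$ is an idempotent minimal
clone and $\bA$ has no two-element section, then $M$ is affine.
\end{enumerate}
\end{theorem}

\begin{remark}
Part \ref{k:brady} is obtained as follows. An idempotent algebra without a
two-element projection section has a Taylor term
\cite[Proposition~4.14]{BulJ01}. By Brady's theorem (\cite{Bra19}, see
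\cite[Theorem~2]{Bra23}), a minimal clone with a Taylor term is affine, or
is generated by a majority operation, or is the clone of a \emph{spiral}.
A majority operation preserves all two-element sets. In a spiral, by
definition, any two distinct elements either form a subalgebra or generate
a subalgebra which maps onto the free semilattice on two generators. So in
the last two cases there is a two-element section.
\end{remark}

\begin{lemma}\label{section}
An algebra with a wild section is wild.
\end{lemma}

\begin{proof}
Let $B/\theta$ be the section. To a clone $D$ on $B/\theta$ containing its
term operations, assign the clone of all operations on $A$ that preserve
$B$ and $\theta$ and induce a member of $D$. This clone contains the term
operations of the algebra. The assignment is injective, because every
operation on $B/\theta$ is induced by some operation on $A$.
\end{proof}

The next lemma is the principle of absorption identities, due to Kearnes
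\cite{Kea95} and to L\'evai and P\'alfy \cite{LevP96}.

\begin{lemma}\label{absorb}
Let $M$ be minimal, and let $\bS$ be a section of $\bA$ which is not a
projection algebra. If $t\in M$ is the $i$-th projection on $S$, then it
is the $i$-th projection on $A$.
\end{lemma}

\begin{proof}
If $t$ were nontrivial, it would generate $M$, and $\bS$ would be a
projection algebra. So $t$ is a projection, and it is the $i$-th one since
$|S|\ge2$.
\end{proof}

We also need two observations of a familiar kind (cf.\ \cite{Bul04},
\cite{Bra23}). Binary operations are often written as juxtaposition.

\begin{lemma}\label{band}
Suppose that a groupoid satisfies $t\approx x$ for every term $t$ whose
leftmost and rightmost variables are both $x$. Then it satisfies
$(xy)z\approx x(yz)\approx xz$, so it is a rectangular band.
\end{lemma}

\begin{proof}
Let $u$ be $(xy)z$ or $x(yz)$. The hypothesis gives $ux\approx x$,
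$zu\approx z$ and $(wx)(zw)\approx w$. Substituting $u$ for $w$, we get
$xz\approx u$.
\end{proof}

\begin{lemma}\label{thin}
Let $C$ be an idempotent clone containing a binary operation $xy$. Let
$\emptyset\ne U\subsetneq V$ be subuniverses of $(A;C)$ with
$UV\cup VU\subseteq U$. Then there are $a\ne b$ in $A$ and $h\in C$ with
$h(a,b)=h(b,a)=b$.
\end{lemma}

\begin{proof}
Fix $a\in V\setminus U$ and choose $b\in U$ such that the subuniverse
$B=\Sg(a,b)$ generated by $a,b$ has least size. Then $b\in\Sg(a,c)$ for
every $c\in U\cap B$. Take $p\in C$ with $p(a,ab)=b$ and put
$g(x,y):=p(x,xy)$. Then $g(a,b)=b$ and $d:=g(b,a)\in U\cap B$. Take
$q\in C$ with $q(a,d)=b$ and put $h(x,y):=q(y,g(x,y))$. Then
$h(a,b)=q(b,b)=b$ and $h(b,a)=q(a,d)=b$.
\end{proof}

\section{Operations contained in continuum many clones}\label{sec:wild}

The constructions in this section follow the pattern of \cite{JanM59}.
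The indices $m,n$ range over the integers $\ge4$.

\begin{lemma}\label{indep}
Let $\varrho_m\in\Inv C$, and let $g_n$ be operations such that $g_n$
preserves $\varrho_m$ if and only if $m\ne n$. Then $C$ is wild.
\end{lemma}

\begin{proof}
For each set $I$ of indices, the clone $\Pol\{\varrho_m\mid m\in I\}$
contains $C$, and it contains $g_n$ if and only if $n\notin I$.
\end{proof}

We begin with unary operations, for which there is earlier work in
\cite{HadR86} and \cite{Zhu12}.

\begin{proposition}\label{unary}
If $f$ is unary and $|A|\ge4$, then $(A;f)$ is wild.
\end{proposition}

\begin{proof}
We choose distinct $u,v,w\in A$ and a set $E$ of two-element subsets of
$A$ which contains $\{u,v\}$ but neither $\{u,w\}$ nor $\{v,w\}$. If $f$
is not surjective, take $u\notin f(A)$ and $E=\{\{u,v\}\}$. If $f$ is a
permutation, let $E$ be the orbit of $\{u,v\}$ under $f$, where the
elements are chosen according to a longest cycle of $f$:
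\begin{itemize}
\item for length $1$, take any three elements;
\item for length $2$ or $3$, take $u,v$ in the cycle and $w$ outside it;
\item for length $4$, take $u$ in the cycle, $v=f^2(u)$ and $w=f(u)$;
\item for length $\ge5$, take $u$ in the cycle, $v=f(u)$ and $w=f^3(u)$.
\end{itemize}
Call a tuple \emph{bad} if its set of entries belongs to $E$ and both of
these entries occur at least twice. Let $\varrho_m$ consist of the
$m$-tuples that are not bad. If the image of a tuple under $f$ is bad,
then so is the tuple. Hence $f$ preserves $\varrho_m$.

Let $b:=(u,u,v,\dots,v)\in A^n$. Let $b^{j}$ be $b$ with its $j$-th entry
replaced by $w$, and let $e^{j}$ have $u$ in position $j$ and $v$
elsewhere. The matrix $B$ with columns $b^1,\dots,b^n,e^1,\dots,e^n$ has
distinct rows. Let $g_n$ map the $i$-th row of $B$ to $b_i$, and all other
$2n$-tuples to $w$. As $b$ is bad and no column of $B$ is bad, $g_n$ does
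not preserve $\varrho_n$.

Conversely, suppose that $g_n$ maps a matrix with columns in $\varrho_m$
to a bad tuple. That tuple has the entries $u$ and $v$, so all $m$ rows
are rows of $B$. If the $j$-th row of $B$ were missing, then the column
corresponding to $b^j$ would equal the bad output. If it occurred twice,
then the column corresponding to $e^j$ would be bad, because all other
rows occur. Thus $m=n$, and Lemma~\ref{indep} applies.
\end{proof}

\begin{definition}[Right ideals]
A \emph{right ideal} for an operation $f$ on $A$ is a nonempty set
$U\subseteq A$ with $f(U,A,\dots,A)\subseteq U$. It is \emph{proper} if
$U\ne A$. Right ideals are subuniverses, and unions and nonempty
intersections of right ideals are right ideals.
\end{definition}

\begin{proposition}\label{chain}
If $f$ has right ideals $U_1\subsetneq U_2\subsetneq A$, then $(A;f)$ is
wild. In particular, projection algebras with at least three elements are
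wild.
\end{proposition}

\begin{proof}
Choose elements $0\in U_1$, $1\in U_2\setminus U_1$ and
$2\in A\setminus U_2$. Let $\varrho_m$ consist of the $m$-tuples with at
least one entry in $U_1$ and at most one entry outside $U_2$. Clearly $f$
preserves $\varrho_m$. Let $g_n$ be $1$ on the $n$ cyclic shifts of
$(2,0,1,\dots,1)\in A^n$ and $0$ elsewhere.

Then $g_n$ fails to preserve $\varrho_m$ if and only if there is an
$m\times n$ matrix whose rows are such shifts and whose columns lie in
$\varrho_m$. The condition on $U_1$ says that every shift occurs, and the
condition on $U_2$ says that none occurs twice. So the matrix exists if
and only if $m=n$.
\end{proof}

The relations in the next proof are akin to those used by Zhuk
\cite{Zhu15} for self-dual clones on three elements.

\begin{proposition}\label{meet}
Let $\{0,1,2\}\subseteq A$, and let $f$ be an operation on $A$ whose
restriction to $\{0,1\}$ is the conjunction of all its arguments. Then
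$(A;f)$ is wild.
\end{proposition}

\begin{proof}
Let $\varrho_m$ consist of all $(x,y)\in\{0,1\}^m\times A^m$ that are
different from $(1,\dots,1)$ and satisfy
\[
x_i=1\implies y_j\in\{0,1\}\qquad\text{for all }i\ne j. \tag{$*$}
\]
Apply $f$ to members of $\varrho_m$. If the result has $x_i=1$, then so do
all arguments, and hence $(*)$ is preserved. If the result were
$(1,\dots,1)$, then by $(*)$ all arguments would lie in $\{0,1\}^{2m}$ and
so would equal $(1,\dots,1)$. Thus $f$ preserves $\varrho_m$.

For $1\le j\le n$, define tuples $X_j,Y_j\in A^{2n}$ as follows. The tuple
$X_j$ has $0$ in the positions $i\le n$ with $i\ne j$, and $1$ elsewhere.
The tuple $Y_j$ has $2$ in position $j$, $0$ in position $n+j$, and $1$
elsewhere. Let $g_n$ be $1$ on these $2n$ tuples and $0$ elsewhere. The
matrix with rows $X_1,\dots,X_n,Y_1,\dots,Y_n$ has its columns in
$\varrho_n$, so $g_n$ does not preserve $\varrho_n$.

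Conversely, take a matrix showing that $g_n$ does not preserve
$\varrho_m$. The output is $(1,\dots,1)$, so every row is some $X_j$ or
$Y_j$, and the first $m$ rows are among the $X_j$. Column $n+j$ is not
$(1,\dots,1)$, so $Y_j$ occurs, say as row $m+i$. As this holds for each
$j$, we have $n\le m$. By $(*)$ for column $j$, the tuple $X_j$ can occur
among the first $m$ rows only as row $i$. So these rows are distinct, and
$m\le n$.
\end{proof}

Three small algebras need separate treatment.

\begin{examples}\label{ex}\leavevmode
\begin{enumerate}
\item $\mathbf R$ is the rectangular band on $\{0,1\}^2$, with
$(a,b)(c,d)=(a,d)$.
\item $\mathbf D$ is the set $\{0,1,2,3\}$, divided into the blocks
$\{0,1\}$ and $\{2,3\}$, with the following operation: $s(x,y,z)=z$ if
$x,z$ lie in one block and $y$ in the other, and $s(x,y,z)=x$ otherwise.
\item $\mathbf Z$ is the groupoid on $\{0,1,2\}$ with $0\cdot2=1$,
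$1\cdot2=0$, and $xy=x$ otherwise.
\end{enumerate}
\end{examples}

\begin{proposition}\label{small}
The algebras $\mathbf R$, $\mathbf D$ and $\mathbf Z$ are wild.
\end{proposition}

\begin{proof}
For $\mathbf R$, let $\varrho_m$ consist of the tuples
$((a_1,b_1),\dots,(a_m,b_m))$ in which some $b_i$ is $0$, and either
exactly one $a_i$ is $0$ or all $a_i$ are $0$. This is a product of a
condition on the $a_i$ and a condition on the $b_i$, so it is invariant.
Let $g_n$ be $(0,1)$ if exactly one argument has first component $0$, and
$(0,0)$ otherwise. A matrix with columns in $\varrho_m$ is mapped outside
$\varrho_m$ if and only if each row has exactly one first component $0$.
Every column has at least one, so no column can have $m$ of them.
Therefore such a matrix exists if and only if $m=n$.

For $\mathbf D$, let $\varrho_m$ consist of the tuples in $\{0,1\}^m$
other than $(1,\dots,1)$ and the tuples in $\{2,3\}^m$ with exactly one
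$3$. Applied to three such tuples, $s$ returns the first or the third. Let
$g_n$ be $1$ on the tuples in $\{2,3\}^n$ with exactly one $3$, and $0$
elsewhere. Then $g_n$ fails to preserve $\varrho_m$ if and only if some
$m\times n$ matrix over $\{2,3\}$ has exactly one $3$ in each row and in
each column, that is, if and only if $m=n$.

The groupoid $\mathbf Z$ is covered by \cite{Zhu12}, but we include a
proof. Let $g_n$ be $1$ if exactly one of its $n$ arguments differs from
$2$, and $0$ otherwise. For a set $I$ of indices, let $C_I$ be generated by
the operation of $\mathbf Z$ and the $g_n$ with $n\in I$. It suffices to
show that $g_m\notin C_I$ for $m\notin I$.

Identify $\{0,1\}$ with $\F_2$. Put $p_i=1$ if $x_i=2$, and $p_i=0$
otherwise. By induction on terms, every $m$-ary $h\in C_I$ is of one of
two kinds. Either there is an $i$ such that $h=2$ exactly when $x_i=2$, or
$h$ takes values in $\F_2$ and
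\[
h=g_n(z_1,\dots,z_n)+\lambda(p_1,\dots,p_m),
\]
where $n\in I$, each $z_j$ is a variable or the constant $0$, and
$\lambda$ is a linear form. Suppose that $g_m\in C_I$; it is then of the
second kind. Changing $p_i$ sometimes changes $g_m$ and sometimes does
not, so every $x_i$ occurs among the $z_j$. Hence both $g_m$ and
$g_n(z_1,\dots,z_n)$ vanish when two of the $p_i$ are $0$. Thus $\lambda$
is nonzero at no more than $m+1<2^{m-1}$ points, and so $\lambda=0$. Since
$n\ne m$, either some $x_i$ occurs twice among the $z_j$, or some $z_j$ is
$0$; in the latter case take any $i$. If $x_i$ is the only variable
different from $2$, then $g_m=1$ but $g_n(z_1,\dots,z_n)=0$, a
contradiction.
\end{proof}

\section{Right ideals and basic sections}\label{sec:basic}

\begin{notation}\label{standing}
Throughout this section, $|A|\ge3$ and $M$ is a minimal clone generated by
an $r$-ary operation $f$, which is either binary and idempotent ($r=2$) or
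a ternary semiprojection ($r=3$). We assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bA$ has a two-element section, and $f$ is the first projection on
every two-element section (for $r=3$ this is automatic);
\item $\bA$ is not wild.
\end{enumerate}
Let $M_1$ be the set of all $t\in M$ that act as the first projection on
the two-element sections. A member of $M_1$ is nontrivial as soon as it
differs from the first projection on some section.
\end{notation}

\begin{remark}\label{ideals}
(A) Let $g\in M_1$ be nontrivial. A term in $g$ acts on two-element
sections as its leftmost variable. Since $g$ generates $M$, the members of
$M_1$ are exactly the operations given by terms in $g$ with leftmost
variable $x_1$. Hence, in any algebra in the variety of $\bA$, a right
ideal for $g$ is a right ideal for every member of $M_1$. So the notion of
right ideal does not depend on the nontrivial $g\in M_1$ used to define it
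(cf.\ the right orbits in \cite{Bra23}).

(B) If such an algebra is generated by $a_1,\dots,a_n$, then its least
right ideal containing $b$ is
\[
O(b)=\{\,t(b,a_1,\dots,a_n)\mid t\in M_1\,\}.
\]

(C) By Lemma~\ref{section} and Proposition~\ref{chain}, no section of
$\bA$ has two distinct comparable proper right ideals. In particular, no
section with at least three elements is a projection algebra.
\end{remark}

\begin{definition}[Basic sections]
A section $\bS$ of $\bA$ is \emph{basic} if $|S|\ge3$ and all smaller
sections of $\bS$ have at most two elements.
\end{definition}

Basic sections exist, and \emph{we fix one, $\bS$, for the rest of this
section}. If a tuple $a$ does not generate $\bS$, then it lies in a
subuniverse with at most two elements, and so $t(a)=a_1$ for all
$t\in M_1$. By Remark~\ref{ideals}(C), some $r$-tuple generates $\bS$.

We first treat the case in which $\bS$ has no proper right ideal.

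\begin{lemma}\label{fibre}
Suppose that $\bS$ has no proper right ideal. Let $R\subseteq S\times W$
be a subdirect product of $\bS$ and an algebra in the variety of $\bA$,
and put $R_w:=\{a\mid(a,w)\in R\}$. If some $R_w$ has at least two
elements, then some $R_w$ equals $S$.
\end{lemma}

\begin{proof}
The algebra $\bS$ is simple, since the classes of a two-element quotient
would be right ideals. We claim that every reflexive and symmetric
invariant relation $\tau$ on $\bS$ other than equality is $S^2$.

The sets $N(a):=\{b\mid(a,b)\in\tau\}$ are subuniverses. By simplicity the
graph $\tau$ is connected, so $|N(c)|\ge3$ for some $c$, whence $N(c)=S$.
Suppose that $N(a)\ne S$. Then $N(a)=\{a,c\}$, and so $f(a,c,\dots,c)=a$.
For $b\in N(a)$ and $d_2,\dots,d_r\in S$, apply $f$ to the pairs
$(a,b),(c,d_2),\dots,(c,d_r)\in\tau$. This gives
$f(b,d_2,\dots,d_r)\in N(a)$. So $N(a)$ is a proper right ideal, and this
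contradiction proves the claim.

We now show by induction on $h\ge2$ that any $h$ elements of $S$ lie in a
common $R_w$. For $h=2$, apply the claim to the relation of lying in a
common $R_w$. Suppose that the statement holds for $h$, and let
$c_1,\dots,c_{h-1}\in S$. The relation
\[
\tau:=\{\,(a,b)\mid\exists\,w\colon\{a,b,c_1,\dots,c_{h-1}\}\subseteq R_w\,\}
\]
is symmetric, and it is invariant by idempotence. By the induction
hypothesis it contains all pairs $(a,a)$ and $(a,c_1)$. So $\tau=S^2$,
which is the statement for $h+1$.
\end{proof}

\begin{lemma}\label{powers}
If $\bS$ has no proper right ideal, then no finite subdirect power of
$\bS$ has one.
\end{lemma}

\begin{proof}
We use the following construction twice. Let
$\emptyset\ne C\subsetneq W$ be subuniverses of a finite power $\bS^I$.
Choose a minimal $J\subseteq I$ with $\pr_JC\ne\pr_JW$, a tuple
$w\in\pr_JW\setminus\pr_JC$, and $j\in J$. Let $W'$ be the set of all
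$a\in S$ such that replacing $w_j$ by $a$ gives a member of $\pr_JW$, and
define $C'$ in the same way from $C$. By idempotence these are
subuniverses, and by the minimality of $J$ we have
$\emptyset\ne C'\subsetneq W'$.

\emph{Claim. If in Lemma~\ref{fibre} the set $W$ is a subuniverse of a
finite power of $\bS$, and some $R_w$ has at least two elements, then all
$R_w$ equal $S$.}

Put $t_1:=f$ and $t_{i+1}:=f(t_i,y_2,\dots,y_r)$ with new variables
$y_2,\dots,y_r$. For $a\in S$, the sets $T_i:=t_i(a,S,\dots,S)$ satisfy
$T_{i+1}=f(T_i,S,\dots,S)\supseteq T_i$. They stabilize at a right ideal,
hence at $S$. So there is a $t\in M_1$ with $t(a,S,\dots,S)=S$ for all
$a\in S$. Put $g(x,y):=t(x,y,\dots,y)$.

By Lemma~\ref{fibre}, the subuniverse $C:=\{w\in W\mid R_w=S\}$ is
nonempty. We have $g(W,C)\subseteq C$, because
$R_{g(w,c)}\supseteq t(R_w,S,\dots,S)=S$ for $c\in C$. Suppose that
$C\ne W$. The construction gives $g(W',C')\subseteq C'$. So $g$ is not the
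first projection on $W'$. Hence $W'=S$, and $g$ is nontrivial.

Write $xy$ for $g(x,y)$. A term in $g$ whose leftmost and rightmost
variables are both $x_1$ lies in $M_1$ and has $C'$ as a right ideal. By
Remark~\ref{ideals}(A) it must be trivial. Lemma~\ref{band} gives
$(xy)z\approx xz$. So each set $aS$ is a right ideal and equals $S$. Given
$a,b\in S$, write $b=ac$; then $b=(ac)b=ab$. Thus $g$ is the second
projection on $S$. Since $g$ generates $M$, this contradicts
Remark~\ref{ideals}(C), and the claim is proved.

Now let $C$ be a proper right ideal of a subdirect power $W$, and apply
the construction. Then $C'$ is a proper right ideal of $W'$, and
$|W'|\ge2$. If $J=\{j\}$, then $W'=S$ by subdirectness. Otherwise $W'=S$
by the claim, applied to
$\pr_JW\subseteq S\times\pr_{J\setminus\{j\}}W$. This contradicts the
hypothesis.
\end{proof}

\begin{definition}
The \emph{near-projection} $\ell$ on a set is given by $\ell(x,y,z)=z$ if
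$x,y,z$ are pairwise distinct, and $\ell(x,y,z)=x$ otherwise. On a
three-element set, the \emph{switch with outlier $e$} is the operation
that returns $z$ if $x,y,z$ are pairwise distinct and $y=e$, and returns
$x$ otherwise.
\end{definition}

\begin{lemma}\label{noideal}
If $\bS$ has no proper right ideal, then $r=3$, $|S|=3$, and some member
of $M_1$ acts on $S$ as $\ell$.
\end{lemma}

\begin{proof}
Let $I$ be the set of all $r$-tuples that generate $\bS$. The families
$(t(a))_{a\in I}$, for $r$-ary $t\in M$, form a subdirect power of $\bS$.
Those with $t\in M_1$ form a right ideal of it, which is everything by
Lemma~\ref{powers}. So there is a $t\in M_1$ with $t(a)=a_r$ for all
$a\in I$. For $a\notin I$ we have $t(a)=a_1$.

The set $I$ is nonempty and closed under permuting entries, so $t$ is
nontrivial and generates $M$. As $t$ preserves all subsets of $S$, all of
them are subuniverses. Since an $r$-tuple generates $\bS$, we get
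$3\le|S|\le r\le3$. Hence $I$ consists of the triples of distinct
elements, and $t$ acts as $\ell$.
\end{proof}

\begin{lemma}\label{someideal}
If $\bS$ has a proper right ideal, then one of the following holds:
\begin{enumerate}
\item\label{c3} $|S|=3$, and $\bS$ has a minimal right ideal with two
elements;
\item\label{c4} $|S|=4$, and $S$ is the disjoint union of two minimal
right ideals with two elements each (the \emph{blocks}).
\end{enumerate}
\end{lemma}

\begin{proof}
Proper right ideals are subuniverses, so they have at most two elements.
If there are two minimal right ideals, then they are disjoint, and their
union is $S$ by Remark~\ref{ideals}(C). This gives \ref{c3} or \ref{c4}.

Suppose that there is only one minimal right ideal $U$. Then
$U\subseteq O(b)$ for all $b\in S$. Let $a^1,\dots,a^N$ be the $r$-tuples
that generate $\bS$. Put $t_0(x):=x_1$, where $x=(x_1,\dots,x_r)$. Given
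$t_{i-1}$, use Remark~\ref{ideals}(B) to find $u_i\in M_1$ with
$u_i(t_{i-1}(a^i),a^i)\in U$, and put $t_i(x):=u_i(t_{i-1}(x),x)$. Since
$U$ is a right ideal, $t:=t_N\in M_1$ maps every generating tuple into
$U$. It maps every other tuple to its first entry.

Some generating tuple has its first entry outside $U$, so $t$ is
nontrivial. For $b\notin U$, the set $U\cup\{b\}$ is a right ideal for
$t$. By Remark~\ref{ideals}(A) and (C) it equals $S$, and \ref{c3} holds.
\end{proof}

\begin{proposition}\label{r2}
The case $r=2$ does not occur.
\end{proposition}

\begin{proof}
Suppose that $r=2$. By Lemma~\ref{noideal}, we are in one of the two cases
of Lemma~\ref{someideal}.

\emph{Case \ref{c3}.} Let $S=\{0,1,2\}$, with minimal right ideal
$\{0,1\}$. On this set $f$ is the first projection, so minimality forces
$f(0,2)=1$ and $f(1,2)=0$. Therefore $\{0\}$ is a right ideal for
$h(x,y):=f(f(x,y),y)$, and $h$ must be trivial. If $f(2,a)\ne2$ for some
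$a\in\{0,1\}$, then $h(2,a)=f(2,a)\ne2$, which is impossible. So $(S;f)$
is $\mathbf Z$, contrary to Proposition~\ref{small}.

\emph{Case \ref{c4}.} A binary $g\in M_1$ satisfies $g(x,y)=x$ if $x,y$
lie in the same block. Let $g_y$ be the self-map $x\mapsto g(x,y)$ of the
block that does not contain $y$. We have
\[
g\text{ nontrivial and }\{y,y'\}\text{ a block}\implies g_y\ne g_{y'},
\tag{$\dagger$}
\]
for otherwise identifying $y$ with $y'$ would give a three-element
quotient of $\bS$.

We first find a $g\in M_1$ for which all $g_y$ are constant. If some $f_y$
is constant, put $g(x,y):=f(f(x,y),y)$. Then $g$ is nontrivial, and each
$g_y$ is constant or the identity. No singleton is a right ideal, so for
each block $\{y,y'\}$ the maps $g_y,g_{y'}$ are the two constant maps. If
instead all $f_y$ are permutations, label $y$ by $0\in\F_2$ if $f_y$ is
the identity, and by $1$ otherwise. By $(\dagger)$ both labels occur in
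each block. For $x,y$ in different blocks, the label of $f(x,y)$ is the
sum of their labels. So $g(x,y):=f(x,f(y,x))$ has the label of $y$, and
again all $g_y$ are constant.

Let $\alpha(y)$ be the value of $g_y$; the map $\alpha$ interchanges the
blocks. For $x,y$ in different blocks, $h(x,y):=g(x,g(y,x))$ equals
$\alpha^2(x)$. By $(\dagger)$, $h$ is trivial, so $\alpha^2$ is the
identity. Now consider
\[
t(x,y,z):=g\bigl(x,g(g(y,x),z)\bigr).
\]
If $x,y$ lie in the same block, then $t=x$. Otherwise $t=\alpha^2(x)=x$
when $z$ is in the block of $y$, and $t=\alpha^2(z)=z$ when $z$ is in the
block of $x$. So $t$ is nontrivial and preserves all subsets of $S$. Then
$\bS$ has a three-element subalgebra, a contradiction.
\end{proof}

\begin{proposition}\label{r3}
We have $|S|=3$, and some member of $M_1$ acts on $S$ as $\ell$ or as a
switch.
\end{proposition}

\begin{proof}
By Proposition~\ref{r2} we have $r=3$, so all two-element subsets of $S$
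are subuniverses. By Lemma~\ref{noideal}, it remains to consider the two
cases of Lemma~\ref{someideal}.

\emph{Case \ref{c3}.} Let $S=\{0,1,2\}$, with minimal right ideal
$P=\{0,1\}$. By Remark~\ref{ideals}(B) there are $p,q\in M_1$ with
$p(0,2,1)=1$ and $q(1,2,0)=0$. Define successively
\begin{align*}
u(x,y,z)&:=q(p(x,y,z),y,z),\\
v(x,y,z)&:=u(x,y,u(x,y,z)),\\
s(x,y,z)&:=v(x,y,v(z,x,y)).
\end{align*}
Let $\{a,b\}=P$. Then $u(a,2,b)=b$, and hence $v(a,2,b)=b$. Since
$u(a,b,2)\in P$, we have $v(a,b,c)=a$ for all $c\in S$. It follows that
\[
s(2,a,b)=v(2,a,a)=2,\qquad s(a,2,b)=v(a,2,b)=b,\qquad s(a,b,2)=a.
\]
So $s$ acts as the switch with outlier $2$.

\emph{Case \ref{c4}.} Call a ternary $u\in M_1$ \emph{active} if
$u(b,c,a)\ne b$ for some block $\{a,c\}$ and some $b$ outside it. If $u$
is not active, then it preserves all three-element subsets of $S$. So
every nontrivial ternary $u\in M_1$ is active.

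Let $u$ be active, say $u(b,c,a)=b'\ne b$. The elements $a,b,b'$ generate
$\bS$, and $c\in O(a)$. So there is a $q\in M_1$ with $q(a,b,b')=c$. Put
\[
u^*(x,y,z):=q(x,y,u(y,z,x)).
\]
Then $u^*(a,b,c)=c$, so $u^*$ is nontrivial. Moreover, $u^*(x,y,z)=x$
whenever $x,y$ lie in the same block, because all three arguments of $q$
then lie in that block.

Apply this construction first to $f$ and then to $f^*$. If $y,z$ lie in
the same block, then $f^*(y,z,x)=y$, and therefore $f^{**}(x,y,z)=x$. So
$f^{**}$ is nontrivial but not active. Hence this case does not occur.
\end{proof}

\section{The clones above a minimal clone}\label{sec:main}

We can now settle the binary operations and the semiprojections.

\begin{theorem}\label{thm:binary}
Let $|A|\ge3$, and let $M$ be a minimal clone generated by a binary
idempotent operation $f$. Then $M$ is affine or wild.
\end{theorem}

\begin{proof}
Suppose that $M$ is not affine. By Theorem~\ref{known}\ref{k:brady},
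$\bA$ has a two-element section. On each such section, $f$ is a
semilattice operation or one of the two projections.

If $f$ is a semilattice operation on a two-element section $V/\theta$,
apply Lemma~\ref{thin} with $U$ the absorbing class. The resulting
operation $h$ is nontrivial, so it generates $M$. By
Proposition~\ref{meet}, $M$ is wild.

Suppose that $f$ is the first projection on one two-element section and
the second projection on another. A term in $f$ with the same leftmost and
rightmost variable acts as the same projection on both, so it cannot
generate $f$. It is therefore trivial, and $(A;f)$ is a rectangular band
by Lemma~\ref{band}. Thus $(A;f)$ is a product of a left zero semigroup
and a right zero semigroup. Both factors have at least two elements, since
$f$ is nontrivial. So $\mathbf R$ is a subalgebra, and $M$ is wild.

In the remaining case we may interchange the variables of $f$, if
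necessary, so that \ref{standing}(a) holds. Then $M$ is wild by
Proposition~\ref{r2}.
\end{proof}

\begin{theorem}\label{thm:semi}
If $|A|\ge4$, then every minimal clone $M$ on $A$ that is generated by a
semiprojection is wild.
\end{theorem}

\begin{proof}
If the semiprojection has arity at least $4$, then every three-element
subset is a projection subalgebra, and Proposition~\ref{chain} applies. So
let it be ternary, and suppose that $M$ is not wild. Then the assumptions
of Section~\ref{sec:basic} hold.

\emph{Claim. Let $\bS$ be a basic section, let $u\in M$ be ternary, and
let $i\ne j$. If $a_i,a_j,u(a)$ are never pairwise distinct for
$a\in S^3$, then the same is true for $a\in A^3$.}

For every ternary $t\in M_1$, the identities $t(x_i,x_j,u(x))\approx x_i$
and $t(x_j,x_i,u(x))\approx x_j$ hold in $\bS$. By Lemma~\ref{absorb} they
hold in $\bA$. If $a_i,a_j,u(a)$ were distinct, then by
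Remark~\ref{ideals}(B) the sets $\{a_i\}$ and $\{a_i,a_j\}$ would be
proper right ideals of the subalgebra generated by these three elements.
This contradicts Remark~\ref{ideals}(C) and proves the claim.

Suppose first that some $s\in M_1$ acts as $\ell$ on a basic section
$\bS$; recall that $|S|=3$. The claim applies to $s$ with $(i,j)=(1,3)$
and with $(i,j)=(2,3)$. So $s(a,b,c)\in\{a,c\}\cap\{b,c\}$ for distinct
$a,b,c\in A$, that is, $s=\ell$ on $A$. The identity
\[
\ell\bigl(x,\ell(x,y,z),\ell(x,y,w)\bigr)\approx x
\]
holds on a three-element set, since the three arguments of the outer
$\ell$ take at most two values. It fails at four distinct elements of $A$.
This contradicts Lemma~\ref{absorb}.

By Proposition~\ref{r3}, on every basic section some member of $M_1$
therefore acts as a switch. Fix a basic section $\bS$ and such an
operation $s$; it generates $M$. By the claim, $s(a,b,c)\in\{a,c\}$ on
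$A$. So all subsets of $A$ are subuniverses, and all three-element subsets
are basic sections.

The outlier of a switch and the pair of the other two elements both form
right ideals. Hence, for every $t\in M_1$, the identity
\[
s\bigl(s(x,y,z),\,t(y,w_1,\dots,w_n),\,x\bigr)\approx x \tag{$\ddagger$}
\]
holds in $\bS$. By Lemma~\ref{absorb} it holds in $\bA$. In particular,
$s(s(x,y,z),y,x)\approx x$.

Let $T=\{a,b,c\}\subseteq A$ have three elements. Some member of $M_1$
acts on $T$ as a switch, say with outlier $b$. Then $\{b\}$ and $\{a,c\}$
are right ideals of $T$. As $s(x,y,z)\in\{x,z\}$, the operation $s$ can
differ from the first projection on $T$ only at $(a,b,c)$ and $(c,b,a)$.
It does so at one of them by Remark~\ref{ideals}(C), and then at both by
$(\ddagger)$. So $s$ itself acts on $T$ as the switch with outlier $b$.

Consider now the right ideals $O(a)$ of $\bA$. By $(\ddagger)$, every step
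$x\mapsto s(x,y,z)$ can be reversed, so these sets partition $A$. For $T$
as above we have $c\in O(a)$. Moreover, $(\ddagger)$ gives $s(c,b',a)=a$
for all $b'\in O(b)$. Since $s(c,a,a)=c$, it follows that $a\notin O(b)$.
Thus in every three-element set, the outlier lies in one class and the
other two elements lie together in another. So no class has three elements
and there are no three classes. As $|A|\ge4$, there are two classes of two
elements each, and $(A;s)$ is isomorphic to $\mathbf D$. This contradicts
Proposition~\ref{small}.
\end{proof}

The affine case is essentially known (cf.\ \cite{Idz99}, \cite{Lau06}).
We give a short proof.

\begin{proposition}\label{affine}
Let $M$ be the affine clone on $\F_p^d$. Then $\nu(M)$ is finite for
$d=1$, and $\nu(M)=\aleph_0$ for $d\ge2$.
\end{proposition}

\begin{proof}
Let $d=1$ and $C\supseteq M$. A nonempty relation in $\Inv C$ is an affine
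subspace. It is defined by those of its equations that have minimal
nonempty support, and each of these equations defines the projection of
the relation onto that support. Hence $C=\Pol Q$ for a set $Q$ of
hyperplanes $a_1x_1+\dots+a_kx_k=b$ with all $a_i\ne0$. There are only
finitely many such sets $Q$ in which $k\le2$ throughout.

Suppose that $Q$ contains a hyperplane with $k\ge3$, and let $g\in C$ be
$n$-ary. Given $u,v,h\in\F_p^n$, choose $u_3,\dots,u_k\in\F_p^n$ with
$a_1u+a_2v+\sum_{i\ge3}a_iu_i=(b,\dots,b)$. This equation remains true if
$u,v$ are replaced by $u+h$ and $v-a_1a_2^{-1}h$. Applying $g$ and
subtracting, we get
\[
a_1\bigl(g(u+h)-g(u)\bigr)=a_2\bigl(g(v)-g(v-a_1a_2^{-1}h)\bigr).
\]
So $g(u+h)-g(u)$ does not depend on $u$, and $g=c_0+\sum c_ix_i$. Then
$g=g(x_1,\dots,x_1)+\sum c_i(x_i-x_1)$. Thus $C$ is generated by $M$ and
its unary members, which again leaves finitely many possibilities.

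Let $d\ge2$. By Theorem~\ref{known}\ref{k:amm}, $\nu(M)\le\aleph_0$.
Choose a linear form $\lambda\ne0$ and a vector $e\ne0$ with
$\lambda(e)=0$. For $n\ge1$, the operations
\[
\textstyle\sum_i c_ix_i+q(\lambda(x_1),\dots,\lambda(x_k))\,e
\qquad(c_i\in\F_p,\ q\text{ a polynomial of degree}\le n)
\]
form a clone $C_n\supseteq M$. The operation
$\lambda(x_1)\cdots\lambda(x_{n+1})\,e$ lies in $C_{n+1}$. If it were in
$C_n$, then applying $\lambda$ would show that all $c_i$ are $0$, and
$y_1\cdots y_{n+1}$ would agree on $\F_p^{n+1}$ with a polynomial of
degree at most $n$. This is impossible, so the clones $C_n$ are distinct.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a minimal clone on a finite set $A$ with $|A|\ge4$. Then the
number of clones on $A$ that contain $M$ is
\begin{enumerate}
\item finite, if $M$ is generated by a majority operation, or if $M$ is
affine and $|A|$ is prime;
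\item $\aleph_0$, if $M$ is affine and $|A|$ is not prime;
\item $\cont$, in all other cases.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from Theorem~\ref{known}\ref{k:bp} and
Proposition~\ref{affine}. In all other cases, by
Theorem~\ref{known}\ref{k:ros}, $M$ is generated by a unary operation, by
a binary idempotent operation or by a semiprojection. These are covered by
Proposition~\ref{unary} and Theorems~\ref{thm:binary} and \ref{thm:semi}.
\end{proof}

The answer can be read off from the table of a generator.

\begin{corollary}
Let $|A|\ge4$, and let $f$ be a nontrivial operation of least arity in a
minimal clone $M$ on $A$. The following are equivalent:
\begin{enumerate}
\item $\nu(M)<\cont$;
\item $f$ is a majority operation, a minority operation or a quasigroup
operation;
\item $M$ contains a majority operation or a Mal'cev operation.
\end{enumerate}
\end{corollary}

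\begin{proof}
In an affine clone, $f$ is $x+y+z$ if $p=2$, and it is $cx+(1-c)y$ with
$c\ne0,1$ otherwise. So (i) implies (ii) by Theorem~\ref{thm:main}. Finite
quasigroups have Mal'cev terms, so (ii) implies (iii). Finally, (iii)
implies (i) by Theorem~\ref{known}.
\end{proof}

Proposition~\ref{meet} also settles the question for the \emph{minimal
Taylor clones} of \cite{BarBBKZ21}. These are the idempotent clones that
contain a Taylor operation while no proper subclone does.

\begin{theorem}\label{thm:taylor}
Let $M$ be a minimal Taylor clone on a finite set $A$ with $|A|\ge3$. If
$(A;M)$ has few subpowers, then $\nu(M)\le\aleph_0$. Otherwise
$\nu(M)=\cont$.
\end{theorem}

\begin{proof}
The first statement is Theorem~\ref{known}\ref{k:amm}. Suppose that
$(A;M)$ does not have few subpowers. Then it has no cube term
\cite{BerIMMVW10}. By \cite{MarMM12} there are subuniverses
$\emptyset\ne U\subsetneq V$ such that every $t\in M$ has an argument
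place with $t(V,\dots,V,U,V,\dots,V)\subseteq U$. By \cite{BarK12}, $M$
contains an operation $c$ of some arity $n\ge2$ that is \emph{cyclic},
i.e., invariant under the cyclic shift of its variables. For $c$, the
inclusion holds at every place. So Lemma~\ref{thin} applies to
$xy:=c(x,y,\dots,y)$ and yields $a$, $b$ and $h$.

Put $t(x_1,\dots,x_n):=h(\dots h(h(x_1,x_2),x_3)\dots,x_n)$ and
\[
c':=c\bigl(t(x_1,\dots,x_n),\,t(x_2,\dots,x_n,x_1),\,\dots,\,
t(x_n,x_1,\dots,x_{n-1})\bigr).
\]
Then $c'$ is idempotent and cyclic. So it is a Taylor operation, and it
generates $M$. On $\{a,b\}$ it is the conjunction of all its arguments,
with $b$ in the role of $0$. Now apply Proposition~\ref{meet}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Together with \cite{Pos41} and \cite{Zhu12}, Theorem~\ref{thm:main}
determines $\nu(M)$ for every minimal clone on every finite set. Our
arguments use the hypothesis $|A|\ge4$ only in Proposition~\ref{unary}
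(for a cycle of length $3$) and in Theorem~\ref{thm:semi}. On three
elements they leave aside just the clones generated by a $3$-cycle, by
$\ell$ and by a switch, for which we refer to \cite{Zhu12}.

Zhuk's problem for arbitrary operations remains open. The results of
Section~\ref{sec:wild} do not assume minimality, which suggests the
following intermediate step.

\begin{problem}
Is it decidable whether a given idempotent operation on a finite set lies
in only countably many clones?
\end{problem}

Theorem~\ref{thm:taylor} does not separate the two small cardinalities.

\begin{problem}
Which minimal Taylor clones lie in only finitely many clones?
\end{problem}

\end{document}
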